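# Loose Legendrians and the plastikstufe: a proof by the light bulb trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murphy, Niederkrüger, Plamenevskaya and Stipsicz proved that a Legendrian disjoint from a small plastikstufe with spherical core and trivial rotation is loose. We give a short proof. Near an overtwisted disk, the kink that defines looseness is the 1-jet of a function of one variable, and so is a short Legendrian arc crossing the disk. Linear interpolation of functions turns one into the other. The proof uses no convex surface theory and no h-principle for embeddings.

## 1. Introduction

Throughout, $(M^{2n+1},\xi)$ is a connected contact manifold with $n\ge2$. Legendrians are embedded, and closed as subsets of $M$. We prove the following theorem; definitions are recalled in §2.

**Theorem A** ([MNPS, Theorem 1.1]). *If $M$ contains a small plastikstufe $P$ with spherical core and trivial rotation, then every Legendrian disjoint from $P$ is loose.*

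### Previous work

The proof in [MNPS] has three parts.

1. A Legendrian knot in the complement of an overtwisted disk is shown to be a stabilization (compare [Dy]). Following Vogel [Vo], this uses Giroux flexibility, convex perturbation of surfaces with piecewise smooth Legendrian boundary, bypasses, and Giroux's tightness criterion.
2. Part of the Legendrian is moved into product position near $P$. This uses the Smale–Hirsch theorem, the h-principle for subcritical isotropic embeddings, and a framing argument with a separate case for $n=2$.
3. The stabilization is shrunk to give a loose chart.

Adachi [Ad] proved the analogue for toric cores. Huang's theorem [Hu] says that any plastikstufe implies overtwistedness. It gives looseness with no hypothesis on $P$, but this route passes through the much deeper results of [CMP] and [BEM]. Chiang and Niederkrüger-Eid [CN] report that several points of Huang's proof are unclear to them, and they reprove the toric case. Their streamlined construction of a loose unknot takes part 1 as a black box. Del Pino and Nakamura [PN] construct the three-dimensional isotopy with control on its energy.

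### What is new

The new ingredient is Lemma 1: *a Legendrian that crosses a plastikstufe once, as an arc times the core, is loose.* Its proof is a coordinate change and one linear interpolation. Together with a second linear interpolation, it replaces parts 1 and 3. Part 2 is replaced by one use of the non-parametric h-principle for Legendrian immersions. All curves are smooth and there are no case distinctions.

The argument proves a more general statement, in which $P$ need not be small and the core is arbitrary.

**Theorem B.** *Let $P\subset M$ be a plastikstufe with closed core $B$, and let $\Lambda$ be a Legendrian disjoint from $P$. If some embedding $e_0\colon[0,1]\times B\to\Lambda$ is formally homotopic in $M$ to a ribbon of $P$, then $\Lambda$ has a loose chart.*

We do not reprove Huang's hypothesis-free statement.

The plan of multiplying a three-dimensional isotopy by the core and making the kink small comes from [MNPS]. Lemma 1 is a relative of the contact light bulb trick in $S^1\times S^2$ [DG]. It is also related to the Casals–Murphy criterion that a Legendrian crossing the belt sphere of a subcritical handle once is loose [CM, Proposition 2.9]. Neither result is used.

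## 2. Definitions and standard facts

**Loose charts** ([Mu], in the form used in [MNPS]). In $\mathbb R^3$ with $\alpha_0=d\zeta-y\,dx$, the *kink* is the Legendrian curve

$$\ell(t)=(x,y,\zeta)=\left(t^2,\ \tfrac{15}{4}(t^3-t),\ \tfrac32t^5-\tfrac52t^3\right).$$

Let $J$ be an open interval containing $[-\sqrt{5/3},\sqrt{5/3}]$, and let $U$ be a convex open set containing $\ell(J)$. Let $V_\rho=\{|q|<\rho,\ |p|<\rho\}\subset T^*\mathbb R^{n-1}$ with $\rho>1$. A *loose chart* for $\Lambda$ is a contact embedding

$$\Phi\colon\bigl(U\times V_\rho,\ \ker(\alpha_0-p\,dq)\bigr)\to M\qquad\text{with}\qquad\Phi^{-1}(\Lambda)=\ell(J)\times\{p=0\}.$$

A connected Legendrian is *loose* if it has a loose chart.

**Plastikstufes** [Ni]. In cylindrical coordinates on $\mathbb R^3$, put

$$\alpha=\cos r\,dz+r\sin r\,d\theta,\qquad D=\{z=0,\ r\le\pi\}.$$

Let $B$ be a closed $(n-1)$-manifold, identified with the zero section of $T^*B$. A *plastikstufe* in $M$ is the set $P=D\times B$ together with a contact embedding into $M$ of an open neighbourhood

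$$\mathcal O\subset\bigl(\mathbb R^3\times T^*B,\ \ker(\alpha-p\,dq)\bigr)$$

of $P$. We regard $\mathcal O$ as a subset of $M$. The *core*, or binding, is $\{0\}\times B$. In [MNPS] the overtwisted disk has spiralling leaves; §5 shows that this makes no difference.

If $\psi$ is an embedding of an open subset of $\mathbb R^3$ with $\psi^*\alpha=c\,\beta$ for a contact form $\beta$, then

$$\hat\psi(m,q,p)=\bigl(\psi(m),\,q,\,c(m)p\bigr)\qquad\text{satisfies}\qquad\hat\psi^*(\alpha-p\,dq)=c\,(\beta-p\,dq).\tag{1}$$

**Ribbons and rotation.** A *formal Legendrian immersion* of an $n$-manifold $S$ is a fibrewise injective bundle map $TS\to\xi$ with Lagrangian images. Two Legendrian immersions are *formally homotopic* if their differentials are homotopic through such maps.

Take a connected open set $N_0\supset D$ with $N_0\times B\subset\mathcal O$. A *ribbon* of $P$ is a map $\gamma\times\mathrm{id}\colon[0,1]\times B\to M$, where $\gamma$ is an embedded Legendrian arc in $N_0$. The leaf ribbons of [MNPS] are examples. All ribbons are formally homotopic, because the nonzero vectors of $\ker\alpha|_{N_0}$ form a connected space.

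The plastikstufe is *small* if it lies in an embedded ball. Suppose also that $B=S^{n-1}$, and trivialize $\xi$ over the ball. The complexified differentials of a leaf ribbon and of a punctured Legendrian disk then differ by a map to $GL(n,\mathbb C)$. *Trivial rotation* means that this map is null-homotopic.

**Standard facts.** We use three.

**(E) Isotopy extension** [Ge, §2.6]. A Legendrian isotopy that is stationary outside a compact set is induced by a compactly supported contact isotopy. The Legendrian may have boundary. In particular, such isotopies preserve the existence of a loose chart.

**(H) Gromov's h-principle for Legendrian immersions** ([Gr]; [EM, §16.1]). Suppose a formal Legendrian immersion of $S$ is the differential of a Legendrian immersion near a closed set $K\subset S$. Then some Legendrian immersion of all of $S$ agrees with that immersion near $K$.

**(G) General position.** A Legendrian immersion of a compact manifold that is injective on a closed set $K$ can be perturbed, relative to $K$, to a Legendrian embedding. If a Legendrian meets a properly embedded $n$-manifold in a compact set, a contact isotopy supported near that set makes them disjoint. Both statements follow from Sard's theorem, since $2n<2n+1$ and locally supported contact vector fields span every tangent space.

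## 3. The light bulb lemma

We write $\alpha$ in two ways:

$$\alpha=r\sin r\,(d\theta-u\,dz),\qquad u=-\frac{\cot r}{r},\qquad 0<r<\pi,\tag{2}$$

$$\alpha=\cos r\,(dz-v\,d\theta),\qquad v=-r\tan r,\qquad \tfrac\pi2<r<\tfrac{3\pi}2.\tag{3}$$

Since $r+\sin r\cos r>0$, we have $u'>0$ and $v'<0$. Both functions take every real value, so each can replace $r$ as a coordinate on its domain.

By (2), every smooth real function $f(z)$ defines a Legendrian curve

$$\Gamma(f)=\{\theta=f(z)\bmod2\pi,\ \ u=f'(z)\}.$$

This curve is embedded, being a graph over $z$. It lies in $\{0<r<\pi\}$ *however steep $f$ is*. This is the property of the overtwisted disk that drives the proof.

**Lemma 1.** *Suppose $\Lambda\cap P=\{m\}\times B$ with $0<r(m)<\pi$. Suppose also that $\Lambda\supset A\times B$ for a Legendrian arc $A$ crossing $D$ transversally at $m$. Then $\Lambda$ has a loose chart.*

*Proof.* **(a) Near $P$, the Legendrian is a graph.** Near $m$, the arc $A$ is a graph over $z$, so by (2) it equals $\Gamma(f_0)$ for some function $f_0$. Put $T=\{r<\pi,\ |z|<\varepsilon\}$. Since $\Lambda$ is closed and $P$ is compact, for small $\varepsilon$ we have $T\times B\subset\mathcal O$ and

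$$\Lambda\cap(T\times B)=\Gamma(f_0)\times B.$$

Here $f_0$ is restricted to $(-\varepsilon,\varepsilon)$, where its derivative is bounded. The remainder

$$\Lambda_{\rm rest}=\Lambda\setminus(\Gamma(f_0)\times B)$$

is closed in $M$. It misses $T\times B$, and in particular it misses the core.

**(b) The kink is also a graph.** On standard $\mathbb R^3$, use the coordinates

$$X=x-\tfrac13,\qquad Y=\tfrac4{15}y,\qquad Z=\tfrac8{15}\zeta-XY.$$

Then $dZ+X\,dY-Y\,dX=\tfrac8{15}\alpha_0$. Along $\ell$,

$$X=t^2-\tfrac13,\qquad Y=t^3-t,\qquad Z=-\tfrac15t^5-\tfrac13t.$$

So $\ell$ misses the axis $X=Y=0$, and $Z$ is a global parameter on $\ell$. Write $\arg(X+iY)=k(Z)$ along $\ell$, with $k\colon\mathbb R\to\mathbb R$ smooth. The Legendrian condition reads

$$k'=-\frac1{X^2+Y^2}.$$

Along $\ell$, the function $X^2+Y^2$ is an even polynomial in $t$ that tends to $+\infty$. Fix $R$ so large that this polynomial is less than $R$ on a bounded open interval $J\supset[-\sqrt{5/3},\sqrt{5/3}]$ and greater than $R$ off $\bar J$. For large $R'$, the set

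$$U=\{X^2+Y^2<R,\ |\zeta|<R'\}$$

satisfies $\ell^{-1}(U)=J$. It is bounded, and it is convex in the coordinates $(x,y,\zeta)$. Fix $a$ such that $|Z|<a$ on $\ell(\bar J)$. Then $k'(\pm a)>-1/R$.

For $\mu>0$, define $j_\mu\colon\mathbb R^3\to\{r<\pi/2\}$ by

$$\sqrt{r\tan r}\;e^{i\theta}=\sqrt\mu\,(X+iY),\qquad z=\mu Z.$$

This is a diffeomorphism, because $\sqrt{r\tan r}$ extends to an odd diffeomorphism $(-\frac\pi2,\frac\pi2)\to\mathbb R$. From $\alpha=\cos r\,(dz+r\tan r\,d\theta)$ we get

$$j_\mu^*\alpha=c_\mu\alpha_0,\qquad c_\mu=\tfrac8{15}\mu\cos r\in(0,\mu).$$

The map $j_\mu$ sends the kink to $\Gamma(k_\mu)$, where $k_\mu(z)=k(z/\mu)$. Moreover,

$$u<-\frac1{\mu R}\quad\text{on } j_\mu(U)\setminus\{r=0\}.\tag{4}$$

**(c) Interpolate.** For small $\mu$, there is a smooth function $f_1$ on $(-\varepsilon,\varepsilon)$ such that

- $f_1=k_\mu$ for $|z|\le\mu a$;
- $f_1=f_0$ for $|z|\ge\varepsilon/2$;
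- $f_1'>-1/(\mu R)$ for $|z|\ge\mu a$.

Indeed, each of the two gaps $\mu a\le|z|\le\varepsilon/2$ can be filled as soon as the slopes at its endpoints and the slope of its chord exceed $-1/(\mu R)$. At $\pm\mu a$ this holds by the choice of $a$. The slopes of $f_0$ are bounded. So are those of the two chords, because $k_\mu(\pm\mu a)=k(\pm a)$ does not depend on $\mu$. Since $-1/(\mu R)\to-\infty$ as $\mu\to0$, the function $f_1$ exists.

The Legendrians

$$\Lambda_s=\Lambda_{\rm rest}\ \cup\ \Bigl(\Gamma\bigl((1-s)f_0+sf_1\bigr)\times B\Bigr),\qquad s\in[0,1],$$

are embedded, because the moving part is embedded and stays in $T\times B$. Since $B$ is closed, they form a compactly supported Legendrian isotopy starting at $\Lambda$. By (4) and the choice of $f_1$,

$$\Gamma(f_1)\cap j_\mu(U)=j_\mu(\ell(J)).\tag{5}$$

**(d) The chart.** Fix a coordinate chart $\mathbb R^{n-1}\subset B$, so that $V_2$ is a relatively compact subset of $T^*B$. By (1),

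$$\hat\jmath_\mu\colon U\times V_2\to\mathbb R^3\times T^*B$$

is a contact embedding. As $\mu\to0$, the set $j_\mu(U)$ shrinks to the origin and $c_\mu\to0$ uniformly. So for small $\mu$ the image of $\hat\jmath_\mu$ lies in $\mathcal O\setminus\Lambda_{\rm rest}$, which is a neighbourhood of the core independent of $\mu$. By (5),

$$\hat\jmath_\mu^{-1}(\Lambda_1)=\ell(J)\times\{p=0\}.$$

This is a loose chart for $\Lambda_1$. By (E), $\Lambda$ has one too. ∎

## 4. Proofs of the theorems

*Proof of Theorem B.* We move $\Lambda$ into the position required by Lemma 1. Shrink $\mathcal O$ and $N_0$ so that $\mathcal O$ misses $\Lambda$.

We use the coordinates $(\theta,z,v)$ of (3), in which $D$ is given by $z=0$, $v\ge0$. A function $g(\theta)$ on a short interval has an embedded Legendrian *lift* $\{z=g(\theta),\ v=g'(\theta)\}$.

Choose $b>0$ so small that the radial segment

$$w=\{\theta=z=0,\ -2b\le v\le0\}$$

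lies in $N_0$. This segment sticks out from the rim of $D$. The lift of $g_0(\theta)=-b\theta$ misses $D$, and it meets $w$ only at the point $m_0=(0,0,-b)$. Let $\gamma\colon[0,1]\to N_0$ parametrize a short piece of this lift, with $m_0$ in the interior of $A=\gamma([\frac34,1])$. The ribbon $e_1=\gamma\times\mathrm{id}$ misses both $P$ and $\Lambda$.

**Step 1: make $\Lambda$ contain $A\times B$, without touching $P$.** By hypothesis, there is a formal homotopy $F_\tau$ from $de_0$ to $de_1$. Reparametrize it so that $F_\tau=de_0$ for $\tau\le\frac13$ and $F_\tau=de_1$ for $\tau\ge\frac23$. Using $F_s$ at the point $(s,q)$ gives a single formal Legendrian immersion $F$ of $[0,1]\times B$. It equals $de_0$ for $s\le\frac13$ and $de_1$ for $s\ge\frac23$.

We may assume that the map underlying $F$ misses $P$. To see this, first perturb it off the core, using $n+(n-1)<2n+1$. Then take a smooth isotopy, supported near $P$, that shrinks $P$ radially into a small neighbourhood of the core, and apply its inverse. Neither change affects the region $s\le\frac13$ or the region $s\ge\frac23$. The bundle map follows by homotopy lifting.

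Now apply (H) and (G) in $M\setminus P$. They give a Legendrian embedding

$$e\colon[0,1]\times B\to M\setminus P$$

that equals $e_0$ for $s\le\frac14$ and $e_1$ for $s\ge\frac34$. The annuli

$$e\bigl([\tau,\tau+\tfrac14]\times B\bigr),\qquad 0\le\tau\le\tfrac34,$$

form a Legendrian isotopy from a piece of $\Lambda$ to $A\times B$. By (E), applied in $M\setminus P$, we may therefore assume that $\Lambda\supset A\times B$ and still $\Lambda\cap P=\varnothing$.

The points of $\Lambda\cap(w\times B)$ outside $\{m_0\}\times B$ form a compact set disjoint from $P\cup(A\times B)$. Remove them by (G), applied in the complement of $P\cup(A\times B)$. The closed set $\Lambda\setminus(\operatorname{int}A\times B)$ now misses the compact set $(D\cup w)\times B$. Hence it misses $N\times B$ for some neighbourhood $N\subset N_0$ of $D\cup w$.

**Step 2: push $A$ over the rim of $D$.** Put a wiggle in the line $g_0$, so that its graph goes down, up through the origin, and down again. Precisely, choose a smooth function $g_1$, equal to $g_0$ outside a compact set, such that

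$$g_1'\ge-2b,\qquad g_1(0)=0,\qquad g_1'(0)>0,\qquad g_1'<0\ \text{ at every other zero of }g_1.$$

Replacing $g_1(\theta)$ by $\delta g_1(\theta/\delta)$ preserves these conditions and the range of slopes. As $\delta\to0$, the moving part of the lifts of $(1-s)g_0+sg_1$ is squeezed towards a compact segment of

$$\{\theta=z=0,\ v\ge-2b\}\subset D\cup w.$$

So for small $\delta$, these lifts give a Legendrian isotopy from $A$ to an arc $A_1$, fixed near the endpoints and with moving part in $N$. Its product with $B$ is a compactly supported Legendrian isotopy of $\Lambda$.

The arc $A_1$ meets $D$ exactly where $g_1=0$ and $g_1'\ge0$, that is, only at $\theta=0$. There $v=g_1'(0)>0$, so the crossing is transverse and has $\frac\pi2<r<\pi$. Lemma 1 and (E) finish the proof. ∎

*Proof of Theorem A.* The space of Lagrangian frames in $\mathbb C^n$ and the group $GL(n,\mathbb C)$ both deformation retract onto $U(n)$. So smallness and trivial rotation imply that a leaf ribbon is formally homotopic to an annulus $[0,1]\times S^{n-1}$ around the centre of a Legendrian disk.

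Any two Legendrian disks in $M$ are formally homotopic, since $M$ and $U(n)$ are connected. We may therefore take this disk inside $\Lambda$, and Theorem B applies. ∎

If $\Lambda$ is disconnected, the disk may be chosen in any component. The proof then gives a loose chart on that component which misses all the others.

## 5. Other models of the overtwisted disk

Suppose the plastikstufe is defined as $P'=D'\times B$ for a different overtwisted disk $D'\subset(\mathbb R^3,\alpha)$. Choose a connected open set $N'\supset D'$ such that $N'\times B$ lies in the model neighbourhood and misses $\Lambda$.

It suffices to find a contact embedding $\psi$ of a neighbourhood of $D$ into $N'$. By (1), $\hat\psi$ then defines a plastikstufe in the sense of §2, disjoint from $\Lambda$. Its ribbons are products of $B$ with Legendrian arcs in $N'$, so they are formally homotopic to the leaf ribbons of $P'$. Theorem B applies to it as before.

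The usual disk with one elliptic point, spiralling leaves and a closed boundary leaf is a graph $D'=\{z=h(r),\ r\le\pi\}$, for example with $h(r)=r^2$. For any such graph, $\psi$ is explicit. Approximate $h$ uniformly by a smooth function $\tilde h$ that is constant near $0$ and near $\pi$, and put

$$\psi(r,\theta,z)=\Bigl(r,\ \ \theta+\int_0^r u(\sigma)\,\tilde h'(\sigma)\,d\sigma,\ \ z+\tilde h(r)\Bigr).$$

Then $\psi^*\alpha=\alpha$ by (2), and $\psi(D)\subset N'$ if the approximation is close enough.

For an arbitrary overtwisted disk $D'$, the existence of $\psi$ is the standard equivalence of the definitions of overtwistedness in dimension three, applied to $N'$ (see [Ge, Chapter 4]).
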